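\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defin}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathscr{LP}}
\newcommand{\Li}{\mathcal{L}_\infty}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}

\title[On twisted sums and $\mathscr{LP}$-spaces]
{On twisted sums that are not Lindenstrauss-Pe\l czy\'nski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo, Moreno and Su\'arez stated that the class $\LP$ of
Lindenstrauss-Pe\l czy\'nski spaces is strictly smaller than the class of
$\Li$-spaces, and that it has the 3-space property. The first statement
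solves a problem of Zippin. The second is false, as they showed later. We
settle both matters with one explicit space of functions with prescribed
jumps. It is a twisted sum of $C[0,1]$ and $c_0$, and the proof that it is
not an $\LP$-space uses only Baire's theorem and Khintchine's inequality.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This note is about the spaces that can serve as the range in the following
theorem of Lindenstrauss and Pe\l czy\'nski \cite{LP}.

\begin{theorem}\label{LPthm}
If $H$ is a subspace of $c_0$ and $K$ is a compact Hausdorff space, then
each operator $H\to C(K)$ is the restriction of an operator $c_0\to C(K)$.
\end{theorem}

Castillo, Moreno and Su\'arez \cite{CMS1} gave those spaces a name.

\begin{defin}
A Banach space $E$ is a Lindenstrauss-Pe\l czy\'nski space, or $\LP$-space,
if Theorem \ref{LPthm} holds with $E$ in place of $C(K)$.
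\end{defin}

Their paper makes two main assertions about this class.
\begin{enumerate}
\item[(A)] Every $\LP$-space is an $\Li$-space, but some separable
$\Li$-space is not an $\LP$-space. This answers \cite[Problem 6.15]{Z}.
\item[(B)] Being an $\LP$-space is a 3-space property (Theorem 2 in the
arXiv version of \cite{CMS1}).
\end{enumerate}
\emph{Assertion} (B) \emph{is false, so no proof of it can be given.} Its
authors corrected it in \cite{CMS2}. We shall give a short proof of (A) and
of the negation of (B), by means of a single example.

The earlier examples rest on substantial results. The one for (A) in
\cite{CMS1} is a Bourgain-Pisier space \cite{BP}, and it is analysed with a
diagonal principle and the Edelstein-Wojtaszczyk decomposition theorem. The
counterexample to (B) in \cite{CMS2}, which is revisited in
\cite[Section 4]{CP}, starts from the exact sequence
$0\to C(\omega^\omega)\to\Omega\to c_0\to0$ with strictly singular quotient
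map constructed in \cite{CCKY}. It then requires the theorem that quotients
of $c_0$ embed in $c_0$, two pull-backs, and a further argument to exclude
an extension. Our example needs none of these results. We write down the
space and the operator, and show that an extension would make a sum of $k$
terms, each close to $1$, bounded independently of $k$.

Several ideas are borrowed. Functions with jumps at the dyadic points give
a classical twisted sum of $C[0,1]$ and $c_0$, due to Foia\c s and Singer
(see \cite[Chapter 2]{CC} and also \cite{AL}). Its use to produce quotient
maps that admit few liftings goes back to \cite{CCKY}. The plan of twisting
along an operator that vanishes on $H$, and then testing the natural copy
of $H$, is that of \cite{CMS2}. Our use of Khintchine's inequality is the
classical reason why the Rademacher functions span an uncomplemented
subspace of $L_1$. What we contribute is the direct argument that joins
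these ideas.

Scalars are real, subspaces are closed and operators are bounded. Given an
exact sequence $0\to Y\to X\to Z\to0$, we call $X$ a \emph{twisted sum} of
$Y$ and $Z$. A \emph{3-space property} is one that passes from $Y$ and $Z$
to all their twisted sums. We write $\Ext(Z,Y)=0$ when all such sequences
split. Three standard facts will be quoted.
\begin{itemize}
\item Khintchine's inequality \cite[2.b.3]{LT}: there is a constant $\kappa$
such that $(\sum a_n^2)^{1/2}\le\kappa\,\E|\sum a_nr_n|$ for every finite
family of scalars $a_n$ and independent uniform signs $r_n$.
\item Sobczyk's theorem \cite[2.f.5]{LT}: a $c_0$-valued operator on a
subspace of a separable space extends to the whole space. In particular
$c_0$ is an $\LP$-space.
\item A Banach space is an $\Li$-space if and only if its bidual is
injective \cite{LR}. In particular $C(K)^{**}$ is injective.
\end{itemize}

Section 2 defines the spaces and proves two lemmas about them. Section 3
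contains the main result, Theorem \ref{main}, and deduces (A). The two
lemmas and the proof of Theorem \ref{main} make up the whole argument for
the example. Section 4 deduces the failure of (B) and identifies the
subspaces of $c_0$ on which it can fail. Section 5 replaces $[0,1]$ by a
countable compact space. These two refinements recover the sharper forms of
the examples in \cite{CMS1,CMS2}.

\section{On exact sequences with prescribed jumps}

Let $D$ be the Banach space, under the supremum norm, of the bounded
functions on $[0,1]$ that are right continuous and have left limits. For
$0<t\le1$ the jump $J_tf=f(t)-f(t^-)$ is a bounded functional on $D$. The
sets
$$Q_n=\{j2^{-n}: j \text{ odd},\ 0<j<2^n\}\qquad(n\ge1)$$
are finite and pairwise disjoint, and $Q_n$ is $2^{-n}$-dense in $[0,1]$.

\begin{defin}
Let $d=(d_n)$ be a $w^*$-null sequence in $c_0^*$. We denote by $E(d)$ the
subspace of $D\oplus_\infty c_0$ formed by the pairs $(f,x)$ such that
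$$J_tf=d_n(x)\ \text{ for } t\in Q_n,\ n\ge1,\qquad
J_tf=0\ \text{ for all other } t.$$
\end{defin}

\begin{lemma}\label{exact}
The maps $f\mapsto(f,0)$ and $(f,x)\mapsto x$ form an exact sequence
$$0\longrightarrow C[0,1]\longrightarrow E(d)\longrightarrow c_0
\longrightarrow0 .$$
Consequently $E(d)$ is a separable $\Li$-space.
\end{lemma}

\begin{proof}
Only the surjectivity of the second map needs an argument. Since
$(d_n(x))\in c_0$, it suffices to find, for each $a\in c_0$, a function
$f\in D$ with jump $a_n$ at the points of $Q_n$ and no other jumps.

If $a$ is finitely supported, only finitely many jumps are required. At
each such point $t\in Q_n$ place a tooth that runs linearly from $a_n$ to
$0$ on a short interval $[t,t+\delta]$. Take these intervals disjoint and
let $f$ vanish outside them. Then $\|f\|=\|a\|$. A general $a$ is the sum
of an absolutely convergent series of finitely supported sequences, and we
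add the corresponding functions.

The bidual sequence splits because $C[0,1]^{**}$ is injective. Hence
$E(d)^{**}\simeq C[0,1]^{**}\oplus\ell_\infty$ is injective.
\end{proof}

\begin{lemma}\label{baire}
If $(f_n,x_n)\in E(d)$ and $f_n\to0$ pointwise, then $d_n(x_n)\to0$.
\end{lemma}

\begin{proof}
Suppose that $|d_n(x_n)|>2\varepsilon>0$ for all $n$ in an infinite set
$M$. Let $U_n$ be the interior of $\{|f_n|>\varepsilon\}$. If $n\in M$ and
$t\in Q_n$, one of the one-sided limits of $f_n$ at $t$ has modulus greater
than $\varepsilon$. Thus $Q_n\subset\overline{U_n}$ for $n\in M$, and the
open set $\bigcup_{n\ge m}U_n$ is dense for every $m$. By Baire's theorem
some $t$ belongs to infinitely many $U_n$, and so $f_n(t)\not\to0$.
\end{proof}

\section{On $\Li$-spaces that are not of Lindenstrauss-Pe\l czy\'nski type}

\begin{theorem}\label{main}
There are a twisted sum $E$ of $C[0,1]$ and $c_0$, a subspace $H$ of $c_0$,
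and an isometric embedding $T:H\to E$ that has no extension to $c_0$.
\end{theorem}

\begin{proof}
Split $\N$ into consecutive intervals $I_k$ with $|I_k|=k$. Put
$\Omega_k=\{-1,1\}^{I_k}$, and regard $c_0$ as the space of functions that
vanish at infinity on the disjoint union of the $\Omega_k$. Write $\E_k$
for the mean over $\Omega_k$. For $n\in I_k$, let $r_n\in c_0$ be the
$n$-th coordinate function on $\Omega_k$, extended by zero, and let
$$d_n(x)=\E_k(xr_n).$$
Then $(r_n)$ is weakly null, $(d_n)$ is $w^*$-null, and
$d_n(r_m)=\delta_{nm}$. Define
$$E=E(d),\qquad H=\bigcap_n\ker d_n,\qquad Th=(0,h).$$

Assume that $T$ has an extension $c_0\to E$, and write it as
$x\mapsto(Sx,\,x-Wx)$. The operator $W:c_0\to c_0$ vanishes on $H$. The
sequence $(Sr_n)$ is weakly null, hence pointwise null, so Lemma
\ref{baire} gives $d_n(r_n-Wr_n)\to0$. That is,
\begin{equation}\label{one}
d_n(Wr_n)\longrightarrow1 .
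\end{equation}

Now fix $k$ and $\omega\in\Omega_k$; all sums below run over $n\in I_k$. Put
$$a_n=(Wr_n)(\omega),\qquad g=\sum a_nr_n,\qquad x=\sign g .$$
Since $x$ is supported in $\Omega_k$, the vector $x-\sum d_n(x)r_n$ lies in
$H$, and $W$ annihilates it. Therefore
$$\E_k|g|=\sum a_nd_n(x)=(Wx)(\omega)\le\|W\| .$$
By Khintchine's inequality, $\sum|(Wr_n)(\omega)|^2\le\kappa^2\|W\|^2$.
Averaging over $\omega\in\Omega_k$, we get
$$\sum_{n\in I_k}|d_n(Wr_n)|^2\le\sum_{n\in I_k}\E_k|Wr_n|^2
\le\kappa^2\|W\|^2 .$$
The sum on the left has $k$ terms, so it tends to infinity by \eqref{one}.
This is a contradiction.
\end{proof}

To obtain all of (A) we add its easy half, which is due to \cite{CMS1}.

\begin{corollary}\label{corA}
Every $\LP$-space is an $\Li$-space, and there is a separable $\Li$-space
that is not an $\LP$-space.
\end{corollary}

\begin{proof}
The second assertion is Theorem \ref{main} together with Lemma \ref{exact}.

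Let $X$ be an $\LP$-space. For a finite dimensional $F\subset X$, let
$\gamma(F)$ be the infimum of $\|A\|\|B\|$ over all factorizations $BA$ of
the inclusion $F\to X$ through a space $\ell_\infty^m$. We claim that
$\gamma$ is bounded. If not, choose $F_n$ with $\gamma(F_n)\ge n^3$, and
$A_n:F_n\to\ell_\infty^{m_n}$ with $\|y\|\le\|A_ny\|\le2\|y\|$. The operator
$(A_ny_n)\mapsto\sum n^{-2}y_n$ is defined on the subspace $c_0(A_nF_n)$ of
$c_0(\ell_\infty^{m_n})=c_0$, so it has an extension $U:c_0\to X$.
Restricting $n^2U$ to the $n$-th summand gives $\gamma(F_n)\le2n^2\|U\|$,
which is impossible for large $n$.

Embed $X$ in some $\ell_\infty(\Gamma)$. By the claim and the Hahn-Banach
theorem there are uniformly bounded operators
$R_F:\ell_\infty(\Gamma)\to X$ that are the identity on $F$. A pointwise
$w^*$-cluster point of the net $(R_F)$ is an operator
$R:\ell_\infty(\Gamma)\to X^{**}$ that extends the canonical embedding of
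$X$. Following $R^{**}$ by the canonical projection $X^{****}\to X^{**}$
shows that $X^{**}$ is complemented in $\ell_\infty(\Gamma)^{**}$. So
$X^{**}$ is injective.
\end{proof}

\section{The 3-space problem for $\LP$-spaces}

Both $C[0,1]$ and $c_0$ are $\LP$-spaces, so Theorem \ref{main} gives at
once the correct answer, first obtained in \cite{CMS2}.

\begin{corollary}
The class of $\LP$-spaces does not have the 3-space property.
\end{corollary}

\noindent\textbf{Remark.} The argument for (B) in \cite{CMS1} treats a
column of cokernels of restriction maps as exact. For a sequence
$0\to Y\to X\stackrel{p}\to Z\to0$ and an operator $T:H\to X$, this step
needs some extension of $pT$ to lift to $X$, which can fail. When $Y$ and
$Z$ are $\LP$-spaces and also $\Ext(c_0,Y)=0$, for instance when $Y$ is
separably injective, the usual diagram chase does show that $X$ is an
$\LP$-space. One extends $pT$ to $c_0$, lifts the extension to
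$U:c_0\to X$, and adds to $U$ an extension of $T-U|_H:H\to Y$.\medskip

Every operator on a complemented subspace of $c_0$ extends. We show next
that every other subspace can take the place of $H$ in Theorem \ref{main}.
This uses a routine piece of Fredholm theory. Below, $q:c_0\to c_0/H$ is
the quotient map.

\begin{lemma}\label{fred}
If $V:c_0\to c_0$ is the identity on $H$ and $qV$ is compact, then $H$ is
complemented.
\end{lemma}

\begin{proof}
Write $I-V=Aq$ with $A:c_0/H\to c_0$. Then $(I-qA)q=qV$, so $I-qA$ is
compact and $qA$ is Fredholm. Choose $B$ such that $I-qAB$ has finite rank,
and lift this finite rank operator as $I-qAB=qG$. Then $AB+G$ is a right
inverse of $q$.
\end{proof}

\begin{proposition}\label{allH}
For every uncomplemented subspace $H$ of $c_0$ there is a $w^*$-null
sequence $d$ in $H^\perp$ such that the embedding $H\to E(d)$,
$h\mapsto(0,h)$, has no extension to $c_0$.
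\end{proposition}

\begin{proof}
By a theorem of Johnson and Zippin \cite[2.f.6]{LT}, there is an isomorphic
embedding $u:c_0/H\to c_0$. Let $d_n(x)$ be the $n$-th coordinate of $uqx$,
and suppose that $x\mapsto(Sx,Vx)$ is an extension.

We claim that $\|V^*d_n\|\to0$. This sequence is $w^*$-null in $\ell_1$. If
it were not norm null, a gliding hump would give disjointly supported
vectors $y_n$ in the unit ball of $c_0$, some of them possibly zero, with
$d_n(Vy_n)\not\to0$. But
\begin{equation}\label{wuc}
\sum_n|(Sy_n)(t)|\le\|S\|\qquad\text{for every } t,
\end{equation}
so this contradicts Lemma \ref{baire}. The claim says that $uqV$ is
compact. Hence so is $qV$, and $H$ is complemented by Lemma \ref{fred}.
\end{proof}

Lemma \ref{fred} also gives a quick proof for the particular examples of
\cite{CMS1}. These are the separable $\Li$-spaces $L\supset H$ of \cite{BP},
for which $L/H$ has the Schur property. It is assumed there that the
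(infinite dimensional) quotient $c_0/H$ is not isomorphic to $c_0$, and
this implies that $H$ is uncomplemented \cite[2.a.3]{LT}.

\begin{proposition}
Let $H$ be an uncomplemented subspace of $c_0$, and let $L\supset H$ be a
separable space such that $L/H$ has the Schur property. Then the inclusion
$H\to L$ has no extension to $c_0$.
\end{proposition}

\begin{proof}
Suppose that $U:c_0\to L$ is an extension. By Sobczyk's theorem the
inclusion $H\to c_0$ extends to $R:L\to c_0$. Since $qR$ vanishes on $H$,
the operator $qRU$ factors through $L/H$. It is therefore compact, because
bounded sequences in $c_0$ have weakly Cauchy subsequences. Lemma
\ref{fred} with $V=RU$ gives a contradiction.
\end{proof}

\section{A further remark and a question}

The twisted sums in \cite{CMS2} have $C(\omega^\omega)$ as their subspace,
so their duals are isomorphic to $\ell_1$. The jump construction gives this
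as well.

\begin{proposition}
For every uncomplemented subspace $H$ of $c_0$, some operator from $H$ into
a twisted sum of $C(\omega^\omega)$ and $c_0$ has no extension to $c_0$.
\end{proposition}

\begin{proof}
Let $K\subset\R$ consist of $0$ and the points
$$t=\pm4^{-n_1}\pm\dots\pm4^{-n_l},\qquad 1\le l\le n_1<\dots<n_l .$$
These expansions are unique, and $K$ is countable and compact. The point
$t$ has Cantor-Bendixson rank $n_1-l$. Hence $K^{(\omega)}=\{0\}$ and $K$
is homeomorphic to $[0,\omega^\omega]$.

Let $Q_n$ now be the finite set of those $t$ with $l<n_1$ and $n_l=n$. Each
of them is a limit of points of $K$ from both sides. Define $E(d)$ as
before, with bounded functions on $K$ and one-sided limits taken along $K$.
Restricting the teeth of Lemma \ref{exact} to $K$ shows that $E(d)$ is a
twisted sum of $C(K)$ and $c_0$. In view of \eqref{wuc}, the proof of
Proposition \ref{allH} applies once we have this form of Lemma \ref{baire}:
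\emph{if $(f_n,x_n)\in E(d)$ and $\sum_n|f_n|\le C$ on $K$, then
$d_n(x_n)\to0$.}

Suppose that $|d_n(x_n)|>2\varepsilon>0$ for all $n$ in an infinite set
$M$. Take $N=n_1\in M$ with $(N-1)\varepsilon>C$, and put $t_1=4^{-N}$ and
$U_0=\R$. Let $j<N$, and suppose we have a point
$t_j\in Q_{n_j}\cap U_{j-1}$ with $j$ terms and $n_j\in M$. The jump of
$f_{n_j}$ at $t_j$ provides an open interval $U_j\subset U_{j-1}$, with
$t_j$ as an endpoint, such that $|f_{n_j}|>\varepsilon$ on $U_j\cap K$.
Choose $n_{j+1}>n_j$ in $M$ and a sign so that
$t_{j+1}=t_j\pm4^{-n_{j+1}}\in U_j$. The last point $t_N$ lies in $K$ and
in $U_1,\dots,U_{N-1}$. Thus $\sum_n|f_n(t_N)|>C$, a contradiction.
\end{proof}

We have not decided whether the extra hypothesis in the Remark of Section 4
is necessary.\smallskip

\noindent\textbf{Question.} If every twisted sum of $Y$ and $c_0$ is an
$\LP$-space, does it follow that $\Ext(c_0,Y)=0$?

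\end{document}
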